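\documentclass[reqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\p}{\mathbf p}
\newcommand{\n}{\mathbf n}
\newcommand{\zero}{\mathbf 0}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Strict separation for the anisotropic Cahn--Hilliard equation:
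partial regularity and finite-time contact with a pure phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether solutions of the anisotropic Cahn--Hilliard equation with
logarithmic free energy stay away from the pure phases. For constant mobility in
three dimensions, this was known at almost all times. We show that the
exceptional times form a bounded, relatively closed set whose
$\frac14$-dimensional Hausdorff measure is zero. In two dimensions we obtain a
quantitative separation at every positive time. Both results hold on Lipschitz
domains, for $C^1$ anisotropies and for finite-energy data. We then show that
for gradient-dependent mobilities the three-dimensional separation property is
false: there is a smooth, bounded and uniformly positive mobility for which a
smooth, strictly separated solution reaches a pure phase in finite time.
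\end{abstract}

\section{Introduction}

The Cahn--Hilliard equation describes phase separation in a binary mixture
occupying a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$. It is a
mass-conserving gradient flow of the energy
\[
 E(\varphi)=\int_\Omega A(\nabla\varphi)+F(\varphi)\dd\x .
\]
The classical model has $A(\p)=\frac12|\p|^2$, while other convex,
two-homogeneous functions $A$ account for preferred directions of the interface.
If the mobility $M$ may depend on $\nabla\varphi$ as well, one arrives at the
system considered in \cite{GKNZ,GKW}:
\begin{subequations}\label{CH}
\begin{alignat}{2}
 \partial_t\varphi&=\nabla\cdot\big(M(\nabla\varphi,\varphi)\nabla\mu\big)
   &&\quad\text{in }(0,\infty)\times\Omega,\\
 \mu&=-\nabla\cdot A'(\nabla\varphi)+F'(\varphi)
   &&\quad\text{in }(0,\infty)\times\Omega,\\
 A'(\nabla\varphi)\cdot\n&=\nabla\mu\cdot\n=0
   &&\quad\text{on }(0,\infty)\times\partial\Omega,\\
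 \varphi(0)&=\varphi_0&&\quad\text{in }\Omega .
\end{alignat}
\end{subequations}
Throughout, $F=F_1+F_2$ is the \textit{logarithmic potential} on $[-1,1]$, where
\[
 F_1(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],\qquad
 F_2(s)=\frac{\theta_c}2(1-s^2),
\]
and $0<\theta<\theta_c$. Since $F'$ is singular at the pure phases $\pm1$, the
regularity theory depends on lower bounds for
\[
 \delta(t):=1-\norm{\varphi(t)}_{L^\infty(\Omega)} .
\]
We say that $\varphi$ is \textit{strictly separated} at time $t$ if
$\delta(t)>0$.

For the isotropic equation with constant mobility and $d=2$, the function
$\delta$ has a positive lower bound on $[\tau,\infty)$ for every $\tau>0$, see
\cite{MZ,GGG,GP}. This was extended to mobilities $M=M(\varphi)$ in \cite{CGGG}.
For $d=3$ and constant mobility, separation holds for large times \cite{AW}, but
its validity at all positive times is a well-known open problem, see
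\cite{Giorgini}. It has been established for the nonlocal equation
\cite{Poiatti} and for a relaxed model \cite{CGGGR}.

The work closest to ours is that of Garcke, Knopf and Wittmann \cite{GKW}. They
construct weak solutions of \eqref{CH} for all continuous mobilities lying
between two positive constants. For their separation result
\cite[Theorem~2.9]{GKW} they assume that $M$ is constant, that $\Omega$ and $A$
are of class $C^{1,1}$, and that the initial chemical potential lies in
$H^1(\Omega)$. They obtain uniform separation on bounded time intervals if
$d=2$, and $\delta(t)>0$ for \textit{almost every} $t$ if $d=3$. A related
two-dimensional estimate appears in \cite[Lemma~C.2]{ChenDu}.

The purpose of this paper is to sharpen that theorem and to show how far it can
be generalized.
\begin{itemize}
\item For constant mobility and $d=3$, we prove that the set of times with
$\delta(t)=0$ is bounded, closed in $(0,\infty)$, and null for the Hausdorff
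measure $\mathcal H^{1/4}$. To our knowledge, this bound is new even for the
classical equation on a smooth domain. For $d=2$ we prove
$\delta(t)\ge\exp(-C(1+1/t))$. The extra regularity of $\Omega$, $A$ and
$\varphi_0$ required in \cite{GKW} is not needed.
\item For $d=3$, we disprove separation at all positive times in the class of
mobilities admitted in \cite{GKNZ,GKW}. Our example has an isotropic energy, a
smooth mobility $m(|\nabla\varphi|)$ and smooth data. We are not aware of an
earlier example in which a solution with logarithmic potential and
non-degenerate mobility reaches a pure phase.
\end{itemize}
We do not decide whether exceptional times actually occur for constant mobility.

The first result is in the spirit of the estimate for the singular times of the
Navier--Stokes equations \cite{Scheffer}. Its main ingredient is that
semiconvexity of $E$ controls the oscillation of $\mu$ in time, although no bound
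on $\partial_t\mu$ is available. For the second result we fit part of the
mobility to a prescribed self-similar profile. Fitting coefficients to a singular
solution is a classical device for elliptic and parabolic systems, see
\cite{DeGiorgi,Mooney}. The difficulty here is that the slope of the profile
takes a whole range of values twice, and on this range the mobility cannot be
fitted.

The paper is organized as follows. Section~\ref{S:main} contains the assumptions
and the main results. Constant mobilities are treated in Section~\ref{S:sep}. In
Section~\ref{S:profile} we construct the self-similar profile, and in
Section~\ref{S:linear} we develop the linear theory needed to perturb it. The
counterexample is completed in Section~\ref{S:contact}.

\section{Preliminaries and main results}\label{S:main}

\subsection{Notation}

We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, $\mean{f}$ for the
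spatial mean, and $\Delta_N$ for the Neumann Laplacian. The mean-free elements of
$H^1(\Omega)$ and $H^1(\Omega)'$ form the spaces $H^1_{(0)}$ and $H^{-1}_{(0)}$.
The latter carries the inner product
$(f,g)_{-1}=\int_\Omega\nabla\Delta_N^{-1}f\cdot\nabla\Delta_N^{-1}g\dd\x$, and
\begin{equation}\label{interp}
 \norm z_2^2\le\norm z_{-1}\norm{\nabla z}_2\qquad\text{for all }z\in H^1_{(0)}.
\end{equation}
The ball of radius $r$ about the origin is $B_r$. The letters $c,C$ denote
positive constants that may change from line to line.

\subsection{General assumptions}

We work under the basic hypotheses of \cite{GKW}.
\begin{enumerate}[label=$(\mathbf{A\arabic*})$]
\item\label{A1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz
domain.
\item\label{A2} $A\in C^1(\R^d)$ is positively two-homogeneous and positive
outside the origin, and there is $a_0>0$ with
$(A'(\p)-A'(\mathbf q))\cdot(\p-\mathbf q)\ge a_0|\p-\mathbf q|^2$ for all
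$\p,\mathbf q\in\R^d$.
\item\label{A3} $M\in C(\R^d\times\R)$ takes values between two positive
constants.
\item\label{A4} $\varphi_0\in H^1(\Omega)$, $|\varphi_0|\le1$ a.e., and
$|\mean{\varphi_0}|<1$.
\end{enumerate}

\subsection{Weak solutions}

\begin{definition}\label{D:weak}
A pair $(\varphi,\mu)$ is a weak solution of \eqref{CH} if the following holds
for every $T>0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\varphi\in C([0,T];L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega))\cap
H^1(0,T;H^1(\Omega)')$, $|\varphi|<1$ a.e., $\mu\in L^2(0,T;H^1(\Omega))$ and
$F'(\varphi)\in L^2(0,T;L^2(\Omega))$.
\item $\varphi(0)=\varphi_0$, and for almost every time and all
$\eta\in H^1(\Omega)$,
\begin{align}
 \langle\partial_t\varphi,\eta\rangle
 &=-\int_\Omega M(\nabla\varphi,\varphi)\nabla\mu\cdot\nabla\eta\dd\x,\label{WF1}\\
 \int_\Omega\mu\eta\dd\x
 &=\int_\Omega A'(\nabla\varphi)\cdot\nabla\eta+F'(\varphi)\eta\dd\x.\label{WF2}
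\end{align}
\item $E(\varphi(t))+\frac12\int_0^t\int_\Omega
M(\nabla\varphi,\varphi)|\nabla\mu|^2\dd\x\dd s\le E(\varphi_0)$ for all
$t\in[0,T]$.
\end{enumerate}
\end{definition}

Under \ref{A1}--\ref{A4} a weak solution exists, and it is unique if $M$ is
constant \cite[Theorems~2.5 and~2.7]{GKW}. These theorems are stated on bounded
time intervals. As $\varphi(T)$ again satisfies \ref{A4}, solutions can be
concatenated.

\subsection{Separation properties for constant mobility}

\begin{theorem}\label{T:sep}
Suppose that \ref{A1}--\ref{A4} hold and that $M$ is constant. Then the weak
solution has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The function $\delta$ is continuous on $(0,\infty)$, and
$\liminf_{t\to\infty}\delta(t)>0$.
\item If $d=2$, there is a constant $C$, depending on $\varphi_0$ only through
$E(\varphi_0)$ and $\mean{\varphi_0}$, such that
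\[
 \delta(t)\ge\exp\big(-C(1+t^{-1})\big)\qquad\text{for all }t>0.
\]
\item If $d=3$, the set $\mathcal S:=\{t>0:\delta(t)=0\}$ is bounded and closed
in $(0,\infty)$, and
\[
 \mathcal H^{1/4}(\mathcal S)=0 .
\]
The separation is uniform on every closed subset of $\R$ contained in
$(0,\infty)\setminus\mathcal S$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{S:sep}.

\subsection{Loss of separation for a gradient-dependent mobility}

\begin{theorem}\label{T:contact}
There is a positive radial function $M=M(\p)\in C^\infty(\R^3)$, constant for
$|\p|\ge2$, with the following property. Let $\Omega=B_R\subset\R^3$ with any
$R>0$, let $A(\p)=\frac12|\p|^2$ and let $0<\theta<\theta_c$. Then there are
$T_*>0$, an initial datum $\varphi_0\in C^\infty(\overline\Omega)$ with
$\norm{\varphi_0}_\infty<1$, and a weak solution of \eqref{CH} such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
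\item On $[0,T_*)\times\overline\Omega$, the solution is smooth, $|\varphi|<1$,
and $\nabla\varphi$ is bounded.
\item $\varphi$ is continuous on $[0,T_*]\times\overline\Omega$, and
\[
 \varphi(T_*,\x)=-1+|\x|+o(|\x|)\qquad\text{as }\x\to\zero.
\]
In particular, $\delta(T_*)=0$.
\item $\norm{\nabla\mu(t)}_2^2\ge c\,(T_*-t)^{-1/4}$ for all $t<T_*$ close to
$T_*$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{S:profile}--\ref{S:contact}.

\begin{remark}
This example satisfies \ref{A1}--\ref{A4} and every hypothesis of
\cite[Theorem~2.9]{GKW} except that $M$ is not constant. By (c), the conclusion
$\mu\in L^\infty(0,T;H^1(\Omega))$ of that theorem fails as well. We make no
claim about uniqueness of weak solutions for this mobility, but the solution we
construct is classical until the moment of contact.
\end{remark}

\section{Separation properties in the case of constant mobility}\label{S:sep}

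After rescaling time, we may assume $M\equiv1$. We write $\Lambda(t):=1+t^{-1}$.
In this section, constants depend only on $\Omega$, $a_0$, $\theta$, $\theta_c$,
$E(\varphi_0)$ and $\mean{\varphi_0}$.

\subsection{Oscillation of the time derivative}

\begin{lemma}\label{L:nu}
At every $t>0$, the function $\varphi$ has a right derivative
$v(t)\in H^{-1}_{(0)}$. Moreover, $v\in L^2_{\rm loc}((0,\infty);H^1_{(0)})$, and
there is a Radon measure $\nu$ on $(0,\infty)$ such that for all $t,h>0$ and
$I=(t,t+h]$,
\begin{equation}\label{nu}
 a_0\int_I\norm{\nabla v(s)}_2^2\dd s\le\nu(I),\qquad
 \frac1h\int_I\norm{v(s)-v(t)}_{-1}^2\dd s\le\nu(I).
\end{equation}
The quantity $\norm{v(t)}_{-1}^2+\nu((t,\infty))$ is at most $C\Lambda(t)$ and
tends to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
\textit{Step~1: The gradient flow structure.}
We regard $E$ as a functional on $\mean{\varphi_0}+H^{-1}_{(0)}$, with
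$E(\psi)=\infty$ unless $\psi\in H^1(\Omega)$ and $|\psi|\le1$. It is
non-negative and lower semicontinuous. Let $\lambda:=\theta_c^2/(2a_0)$. By
\eqref{interp},
\[
 \theta_c\norm z_2^2\le\tfrac{a_0}2\norm{\nabla z}_2^2+\lambda\norm z_{-1}^2
 \qquad\text{for all }z\in H^1_{(0)} .
\]
Hence $E+\frac\lambda2\norm{\cdot-\mean{\varphi_0}}_{-1}^2$ is convex. By
\eqref{WF1}, $\int_\Omega\mu z\dd\x=-(\partial_t\varphi,z)_{-1}$. Together with
\eqref{WF2} and \ref{A2}, this gives for almost all $t$ and all $z\in H^1_{(0)}$
\begin{equation}\label{subgr}
 E(\varphi(t)+z)\ge E(\varphi(t))-(\partial_t\varphi(t),z)_{-1}
 +\tfrac{a_0}4\norm{\nabla z}_2^2-\tfrac\lambda2\norm z_{-1}^2 .
\end{equation}
Thus $\varphi$ is the gradient flow of a semiconvex functional on a Hilbert
space. We use the following standard properties of such flows, see
\cite[Chapter~III]{Brezis} and \cite[Sections~1.4 and~2.4]{AGS}. The curve
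$\varphi$ is locally Lipschitz on $(0,\infty)$. Its right derivative $v(t)$
exists and satisfies $-v(t)\in\partial E(\varphi(t))$ for \textit{every} $t>0$.
The function $\cD:=\norm v_{-1}^2$ is right-continuous, and
\begin{equation}\label{enid}
 E(\varphi(t))-E(\varphi(t+h))=\int_I\cD\dd s .
\end{equation}
In particular, $\int_0^\infty\cD\dd s\le E(\varphi_0)$.

\textit{Step~2: The measure.}
Let $v_k:=(\varphi(\cdot+k)-\varphi)/k$ for $k>0$. Adding \eqref{subgr} at the
times $s$ and $s+k$, with $z=kv_k(s)$ and $z=-kv_k(s)$ respectively, we get
\[
 \tfrac{\mathrm d}{\mathrm ds}\norm{v_k}_{-1}^2+a_0\norm{\nabla v_k}_2^2
 \le2\lambda\norm{v_k}_{-1}^2 .
\]
We integrate over $I$ and let $k\to0$. By weak lower semicontinuity,
\begin{equation}\label{nu0}
 a_0\int_I\norm{\nabla v}_2^2\dd s
 \le\cD(t)-\cD(t+h)+2\lambda\int_I\cD\dd s=:\nu_0(I).
\end{equation}
This defines a non-negative Lebesgue--Stieltjes measure $\nu_0$. We set
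$\nu:=\nu_0+\lambda\cD\dd s$, so that the first estimate in \eqref{nu} holds.

By \eqref{nu0}, $\cD(t)\le\cD(s)+2\lambda\int_s^t\cD$ for $s<t$. Averaging over
$s\in(0,t)$ gives $\cD(t)\le C\Lambda(t)$. Averaging over $s\in(t-1,t)$ gives
$\cD(t)\to0$ as $t\to\infty$. Hence
$\nu((t,\infty))=\cD(t)+3\lambda\int_t^\infty\cD$, and the last assertion of the
lemma follows.

\textit{Step~3: The oscillation estimate.}
We apply the subgradient inequality for $-v(t)$ to the increment
$\varphi(t+h)-\varphi(t)=\int_Iv\dd s$. With \eqref{enid}, we obtain
\[
 \int_I(v(t),v(s))_{-1}\dd s\ge\Big(1-\frac{\lambda h}2\Big)\int_I\cD\dd s .
\]
Expanding the square, we infer
\[
 \int_I\norm{v(s)-v(t)}_{-1}^2\dd s
 \le\int_I\big(\cD(t)-\cD(s)\big)\dd s+\lambda h\int_I\cD\dd s .
\]
Since $\cD(t)-\cD(s)\le\nu_0(I)$ for $s\in I$, the right-hand side is at most
$h\nu(I)$.
\end{proof}

\subsection{Elliptic estimates}

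We call $s>0$ \textit{admissible} if $\mu(s),v(s)\in H^1(\Omega)$,
$|\varphi(s)|<1$ a.e., $F'(\varphi(s))\in L^2(\Omega)$, and
\eqref{WF1}--\eqref{WF2} hold at time $s$ with $\partial_t\varphi(s)=v(s)$.
Almost every time is admissible. At such times, $\Delta_N\mu(s)=v(s)$ and
$\norm{\nabla\mu(s)}_2=\norm{v(s)}_{-1}$.

\begin{lemma}\label{L:ell}
If $s$ is admissible, then $\norm{\mu(s)}_{H^1(\Omega)}^2\le C\Lambda(s)$ and
\begin{equation}\label{maxpr}
 \delta(s)\ge\exp\big(-\tfrac2\theta(\norm{\mu(s)}_\infty+\theta_c)\big).
\end{equation}
Moreover, for all $0<t<s$,
\begin{equation}\label{holder}
 \norm{\varphi(s)-\varphi(t)}_\infty\le C\Lambda(t)(s-t)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
We test \eqref{WF2} with $\varphi-\mean{\varphi_0}$ and use the elementary
inequality $|F'(r)|\le CF'(r)(r-\mean{\varphi_0})+C$, as in \cite{MZ}. This gives
$|\mean\mu|\le C\norm{F'(\varphi)}_1\le C(1+\norm{\nabla\mu}_2)$. The first claim
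now follows from Lemma~\ref{L:nu}.

For \eqref{maxpr}, we may assume $K:=\norm{\mu(s)}_\infty+\theta_c<\infty$. Let
$k:=\tanh(K/\theta)$, so that $F_1'(k)=K$. Testing \eqref{WF2} with
$(\varphi-k)_+$ yields
$\int_\Omega(F_1'(\varphi)-F_1'(k))(\varphi-k)_+\dd\x\le0$. Hence $\varphi\le k$,
and in the same way $\varphi\ge-k$. As $1-\tanh r\ge e^{-2r}$ for $r\ge0$, we
obtain \eqref{maxpr}.

Since $\varphi$ is continuous with values in $L^2(\Omega)$, it suffices to prove
\eqref{holder} for admissible $s,t$. Let $z:=\varphi(s)-\varphi(t)$ and
$G:=1+\norm{\mu(s)-\mu(t)}_6\le C\Lambda(t)^{1/2}$. We test the difference of the
two equations \eqref{WF2} with $(z-k)_+$, where $k>0$. Monotonicity of $A'$ and
$F_1'$, the bound $|z|\le2$ and Sobolev's inequality give
\[
 \norm{(z-k)_+}_6^2\le C\norm{(z-k)_+}_{H^1(\Omega)}^2
 \le CG\,\norm{(z-k)_+}_6\,|\{z>k\}|^{2/3}.
\]
Therefore $|\{z>l\}|\le(CG)^6(l-k)^{-6}|\{z>k\}|^4$ for $l>k$. Stampacchia's
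iteration \cite[Lemma~II.B.1]{KS} implies
\[
 z\le k+CG|\{z>k\}|^{1/2}\le k+CG\norm z_2/k .
\]
Optimizing in $k$ and treating $-z$ alike, we get
$\norm z_\infty^2\le CG\norm z_2$. Finally,
$\norm z_2^2\le C\norm z_{-1}\le C\Lambda(t)^{1/2}(s-t)$ by \eqref{interp}, the
energy bound and Lemma~\ref{L:nu}.
\end{proof}

We also need the inequalities of Brezis--Gallou\"et \cite{BG} and Agmon. As
$H^2$-regularity may fail on a Lipschitz domain, we include a proof.

\begin{lemma}\label{L:agmon}
Let $z\in H^1_{(0)}$ with $\Delta_Nz\in H^1_{(0)}$, and let $h\in(0,1]$. Then
\begin{alignat}{2}
 \norm z_\infty&\le C\sqrt{\ln(e/h)}\,\norm{\nabla z}_2+C\sqrt h\,\norm{\Delta_Nz}_2
   &&\qquad\text{if }d=2,\label{BG}\\
 \norm z_\infty&\le C\norm{\nabla z}_2^{3/4}\norm{\nabla\Delta_Nz}_2^{1/4}
   &&\qquad\text{if }d=3.\label{Agmon}
\end{alignat}
\end{lemma}

\begin{proof}
For mean-free $f$, ultracontractivity \cite[Section~2.4]{Davies} and Poincar\'e's
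inequality give $\norm{e^{s\Delta_N}f}_\infty\le Cs^{-d/4}e^{-cs}\norm f_2$. The
spectral theorem gives
$\int_0^\infty\norm{\Delta_Ne^{s\Delta_N/2}z}_2^2\dd s=\norm{\nabla z}_2^2$. We
split $z=-\int_0^\infty\Delta_Ne^{s\Delta_N}z\dd s$ at an arbitrary $h>0$ and
apply the Cauchy--Schwarz inequality on $(h,\infty)$. This yields
\[
 \norm z_\infty\le Ch^{1-d/4}\norm{\Delta_Nz}_2
 +C\Big(\int_h^\infty s^{-d/2}e^{-cs}\dd s\Big)^{1/2}\norm{\nabla z}_2 .
\]
For $d=2$, this implies \eqref{BG}. For $d=3$, we optimize in $h$ and use
$\norm{\Delta_Nz}_2^2\le\norm{\nabla z}_2\norm{\nabla\Delta_Nz}_2$.
\end{proof}

\subsection{The size of the exceptional set}

\begin{proof}[Proof of Theorem~\ref{T:sep}]
By Lemma~\ref{L:ell}, $\delta$ is continuous on $(0,\infty)$, and
\begin{equation}\label{key}
 \delta(t)\ge\exp\big(-\tfrac2\theta(\norm{\mu(s)}_\infty+\theta_c)\big)
 -C\Lambda(t)h^{1/4}
\end{equation}
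for all $t,h>0$ and all admissible $s\in(t,t+h]$.

\textit{Step~1: Large times.}
Fix $h>0$. If $t$ is large, then $\Lambda(t)\le2$ and $\nu((t,\infty))\le h$. By
\eqref{nu}, there is an admissible $s\in(t,t+h]$ with
$\norm{\nabla v(s)}_2^2\le1/a_0$. Lemmas~\ref{L:ell} and~\ref{L:agmon} give
$\norm{\mu(s)}_\infty\le C$ with $C$ independent of $h$. Choosing $h$ small in
\eqref{key} proves (a).

\textit{Step~2: The case $d=2$.}
Let $t>0$, $\Lambda=\Lambda(t)$ and $h=e^{-K\Lambda}$ with $K\ge1$. By
\eqref{nu}, there is an admissible $s\in(t,t+h]$ with
$\norm{v(s)}_2^2\le C\Lambda/h$. Then \eqref{BG} gives
$\norm{\mu(s)}_\infty\le C\sqrt K\Lambda$, and hence
\[
 \delta(t)\ge e^{-C\sqrt K\Lambda}-C\Lambda e^{-K\Lambda/4}.
\]
For a large $K$ independent of $\Lambda\ge1$, the second term is at most half of
the first. This proves (b).

\textit{Step~3: A separation criterion for $d=3$.}
Let $\sigma$ be the measure $\norm{\nabla v(s)}_2^2\dd s$. We claim that
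$\delta(t)>0$ whenever
\begin{equation}\label{crit}
 \limsup_{h\searrow0}\frac{\nu((t,t+h])}{h^{1/4}}<\infty
 \qquad\text{and}\qquad
 \lim_{h\searrow0}\frac{\sigma((t,t+h])}{h^{1/4}}=0 .
\end{equation}
Let $h_j=2^{-j}$ and $I_j=(t,t+h_j]$. By \eqref{nu} and Chebyshev's inequality,
there are admissible $s_j\in I_j$ with
\[
 \norm{v(s_j)-v(t)}_{-1}^2\le3\nu(I_j),\qquad
 \norm{\nabla v(s_j)}_2^2\le3\sigma(I_j)/h_j .
\]
Let $z_j$ be the mean-free part of $\mu(s_{j+1})-\mu(s_j)$. Since
$\Delta_Nz_j=v(s_{j+1})-v(s_j)$, we have $\norm{\nabla z_j}_2^2\le C\nu(I_j)$ and
$\norm{\nabla\Delta_Nz_j}_2^2\le C\sigma(I_j)/h_j$. By \eqref{Agmon} and
\eqref{crit},
\[
 \norm{z_j}_\infty\le C\bigg(\frac{\nu(I_j)}{h_j^{1/4}}\bigg)^{3/8}
 \bigg(\frac{\sigma(I_j)}{h_j^{1/4}}\bigg)^{1/8}\longrightarrow0 .
\]
The means $\mean{\mu(s_j)}$ are bounded, so summation gives
$\norm{\mu(s_n)}_\infty=o(n)$. Now \eqref{key} reads
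$\delta(t)\ge e^{-o(n)}-C\Lambda(t)2^{-n/4}$, which is positive for large $n$.

\textit{Step~4: Conclusion.}
If a Radon measure $\omega$ has upper $\frac14$-density at least $a>0$ at every
point of a Borel set $V$, then $\mathcal H^{1/4}(V)\le C\omega(V)/a$
\cite[Theorem~2.56]{AFP}. Taking $\omega=\nu$ on compact subintervals and letting
$a\to\infty$, we see that the first condition in \eqref{crit} holds
$\mathcal H^{1/4}$-almost everywhere. By Lebesgue's differentiation theorem, the
second condition fails only on a Lebesgue null set, which is also $\sigma$-null.
The density estimate with $\omega=\sigma$ and $a=1/k$, $k\in\mathbb N$, shows
that this set is $\mathcal H^{1/4}$-null. Hence $\mathcal H^{1/4}(\mathcal S)=0$.
The other claims in (c) follow from (a).
\end{proof}

\section{A self-similar solution of the principal part}\label{S:profile}

From now on, $d=3$. We first omit the potential and look for a solution of
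\begin{equation}\label{pure}
 \partial_tu+\nabla\cdot\big(m(|\nabla u|)\nabla\Delta u\big)=0
 \qquad\text{in }(-\infty,0)\times\R^3
\end{equation}
of the form $u_s(t,\x)=|t|^{1/4}U(y)$, where $y=|\x|/|t|^{1/4}$ and $U$ is
increasing. In terms of the slope $q$, the radial Laplacian $P$ and the flux $J$,
equation \eqref{pure} becomes
\begin{equation}\label{ODE}
 U'=q,\qquad q'=P-\frac{2q}y,\qquad P'=-\frac{J}{y^2m(q)},\qquad
 J'=\frac{y^2}4(yq-U).
\end{equation}

\begin{proposition}\label{P:profile}
There are positive functions $m$ and $U$ on $[0,\infty)$ such that $m(|\cdot|)$
and $U(|\cdot|)$ belong to $C^\infty(\R^3)$, $u_s$ solves \eqref{pure}, and:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $m$ is constant on $[2,\infty)$ and equals a constant $m_0$ on an interval
$[1-\epsilon,1+\epsilon]$ with $\epsilon>0$.
\item $1<U'\le1+\epsilon$ on $[1,\infty)$, and $U(y)-y$ decays exponentially with
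all its derivatives as $y\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We solve \eqref{ODE} inwards from infinity to $y=\frac13$ with a prescribed
mobility, staying close to an explicit model. On $[0,\frac13]$ the slope takes
new values, and there we fit the mobility to the profile.

\textit{Step~1: The model profile.}
Define $U_*$ and its radial Laplacian $P_*$ by
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 &(0,\frac14)&(\frac14,\frac12)&(\frac12,1)&(1,\infty)\\\hline
 U_*&\frac16+\frac19y^2&\frac{17}9y^2+\frac1{18y}-\frac16
   &\frac13y^2-\frac1{3y}+1&y\\
 P_*&\frac23&\frac{34}3&2&\frac2y
\end{array}
\]
and put $q_*=U_*'$ and $J_*(y)=\frac14\int_0^y\xi^2(\xi q_*-U_*)\dd\xi$. The
function $U_*$ is of class $C^1$, and
\[
 q_*(\tfrac13)=\tfrac{41}{54},\qquad q_*(\tfrac12)=\tfrac53,\qquad
 q_*'(\tfrac12\pm)=\mp\tfrac{14}3,\qquad q_*(1)=1,\qquad q_*'(1)=0 .
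\]
On $[\frac14,\frac12]$, we have $q_*'>0$ and
$4J_*=\frac{17}{45}y^5+\frac1{18}y^3-\frac1{18}y^2+\frac1{720}$. This and one
further integration give
\[
 J_*(\tfrac13)<0,\qquad J_*(\tfrac12)=\tfrac1{640},\qquad J_*(1)=\tfrac7{960}.
\]
We set $m_0:=\frac12J_*(1)$.

\textit{Step~2: The solution on $[1,\infty)$.}
For $m\equiv m_0$ and $W=yU$, system \eqref{ODE} is equivalent to
$m_0W''''+\frac14yW'-\frac12W=0$. One solution is $W=y^2$. For $z>0$, let
\[
 \psi(z):=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}
 \zeta^{-3/2}\exp\big(\zeta-z\zeta^{1/4}\big)\dd\zeta .
\]
Integrating the $\zeta$-derivative of $\zeta^{-1/2}\exp(\zeta-z\zeta^{1/4})$
along the contour gives $\psi''''+\frac14z\psi'-\frac12\psi=0$. Since
$\operatorname{Re}\zeta^{1/4}\ge|\zeta|^{1/4}\cos\frac\pi8$ on the contour,
$\psi$ and all its derivatives decay exponentially. For $k=0,1,2$, the number
$(-1)^k\psi^{(k)}(z)$ is the value at $1$ of the inverse Laplace transform of
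$\zeta^{-(6-k)/4}e^{-z\zeta^{1/4}}$. This transform is the convolution of a
positive power function with a one-sided stable probability density, so it is
positive.

Consequently, $\psi(m_0^{-1/4}y)/y$ has negative first and positive second
derivative. Let $V$ be the multiple of this function with $V'(1)=1$. Then $V'>0$
and $V''<0$. For small $\epsilon>0$, we define
\[
 U:=y+\epsilon V\qquad\text{on }[1,\infty).
\]
Then (ii) holds, $q(1)=1+\epsilon$ and $q'(1)<0$. As $\epsilon\to0$, the vector
$(U,q,P,J)(1)$ tends to $(1,1,2,2m_0)$, which is the value for the model.

\textit{Step~3: Continuation to $y=\frac13$.}
We first use the step function
\[
 m(q)=\begin{cases}m_0&\text{if }|q-1|\le\epsilon,\\
 \epsilon&\text{if }q>\frac53,\\ 1/\epsilon&\text{otherwise,}\end{cases}
\]
and follow \eqref{ODE} in the direction of decreasing $y$. All limits refer to
$\epsilon\to0$.

For $m=1/\epsilon$, system \eqref{ODE} is a regular perturbation of the system
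with $P'=0$. Its solution with the above data at $y=1$ therefore converges, with
all derivatives on $[\frac25,1]$, to the one with $U=\frac13y^2-\frac1{3y}+1$. In
particular, $q''\to2y^{-4}>0$. Together with $q'(1)<0$, this gives $q'<0$. Thus
$q$ leaves the level $1+\epsilon$ transversally and first reaches $\frac53$ at a
point $y_1\to\frac12$, where $q'\to-\frac{14}3$ and
$(U,J)\to(U_*,J_*)(\frac12)$.

In the region $q>\frac53$, we substitute $y=y_1-\epsilon s$ and
$q=\frac53+\epsilon Z(s)$. Then
\[
 Z_{ss}=-\frac J{y^2}+\epsilon\Big(\frac{2Z_s}y+\frac{2q}{y^2}\Big),\qquad
 U_s=-\epsilon q,\qquad J_s=-\frac\epsilon4y^2(yq-U).
\]
Hence $Z\to\frac{14}3s-\frac1{320}s^2$ in $C^1$ on bounded intervals. So $q$
returns to $\frac53$ at a point $y_2=y_1-O(\epsilon)$, with
$q'(y_2)\to\frac{14}3$, while $U$ and $J$ change by $O(\epsilon)$. This means
that $(U,q,P,J)(y_2)$ converges to the value for the model at $\frac12-$.

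For $y<y_2$ we have $m=1/\epsilon$ again, and the solution follows the model.
Since $q_*'\ge\frac{34}9$ there, it crosses the layer $|q-1|\le\epsilon$ within a
$y$-interval of length $O(\epsilon)$. The right-hand side of \eqref{ODE} is
bounded in this layer, so the crossing does not affect the limit. We conclude
that $q'>0$ on $[\frac13,y_2]$ and that
\begin{equation}\label{close}
 (U,q,P,J)(\tfrac13)\ \text{ is arbitrarily close to }\
 (U_*,q_*,P_*,J_*)(\tfrac13)
\end{equation}
if $\epsilon$ is small.

For fixed $\epsilon$, we now smooth $m$ in small neighborhoods of its three
jumps, keeping its bounds and keeping $m=m_0$ on $[1-\epsilon,1+\epsilon]$. All
jump levels are crossed transversally. Hence the equation changes only on
arbitrarily short $y$-intervals, and \eqref{close} persists. The resulting
solution is smooth on a neighborhood of $[\frac13,\infty)$ and satisfies
\begin{equation}\label{signs}
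 J(\tfrac13)<0,\qquad P'(\tfrac13)>0,\qquad q(\tfrac13)<1-\epsilon,\qquad
 q>q(\tfrac13)\ \text{ on }(\tfrac13,\infty).
\end{equation}

\textit{Step~4: The profile on $[0,\frac13]$.}
Given a function $g$ on $[0,\frac13]$, we define there
\begin{alignat*}{2}
 P(y)&=P(\tfrac13)-\int_y^{1/3}g\dd\xi,&\qquad q(y)&=\frac1{y^2}\int_0^y\xi^2P\dd\xi,\\
 U(y)&=U(\tfrac13)-\int_y^{1/3}q\dd\xi,&\qquad J(y)&=\frac14\int_0^y\xi^2(\xi q-U)\dd\xi,
\end{alignat*}
with $P(\frac13)$ and $U(\frac13)$ taken from Step~3. Differentiation shows that
\begin{equation}\label{moments}
 \int_0^y\xi^3g\dd\xi=y^3P-3y^2q,\qquad
 \int_0^y\xi^5g\dd\xi=y^5P-5y^4q+\tfrac52y^3U+30J .
\end{equation}
Hence $q$ and $J$ match the outer solution at $\frac13$ if and only if these two
moments of $g$ take prescribed values, which depend continuously on the outer
data. The model corresponds to a point mass of size $\frac{32}3$ at $\frac14$ in
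place of $g$.

Let $g_1,g_2\ge0$ be smooth with integral one and compactly supported in
$(\frac14-\beta,\frac14)$ and $(\frac14,\frac14+\beta)$, respectively. The ratio
of the fifth to the third moment is below $\frac1{16}$ for $g_1$ and above
$\frac1{16}$ for $g_2$. Therefore a unique combination $c_1g_1+c_2g_2$ has the
moments of the model, and $c_1,c_2>0$. As $\beta\to0$, this combination converges
weakly to the point mass. With the model data at $\frac13$, we thus get
$P(0)\to\frac23$ and $U(0)\to\frac16$. We fix $\beta<\frac1{12}$ so that both
values are positive.

Now we take the outer solution from Step~3. We choose a smooth $g_0$ that is
positive on $(0,\frac13]$, is a multiple of $y$ near $0$, and agrees near
$\frac13$ with the derivative $P'$ of the outer solution. Its integral can be
made arbitrarily small. If this integral and the error in \eqref{close} are small
enough, a small change of $c_1,c_2$ makes $g=g_0+c_1g_1+c_2g_2$ satisfy both
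moment conditions, while $c_1$, $c_2$, $P(0)$ and $U(0)$ stay positive. The inner
and outer functions then coincide near $\frac13$, because they solve the same
linear equations with the same data at $\frac13$.

\textit{Step~5: Fitting the mobility.}
On $[0,\frac13]$, the function $P$ is positive and increasing. Hence $q\le yP/3$
and $q'\ge P/3>0$. It follows that $yq-U$ is increasing, starting from $-U(0)<0$.
So $J'$ changes sign at most once, from negative to positive. As $J(0)=0$ and
$J(\frac13)<0$, we have $J<0$ on $(0,\frac13]$. We redefine $m$ on
$[0,q(\frac13)]$ by
\[
 m(q(y)):=-\frac{J(y)}{y^2g(y)} .
\]
This leaves $m$ unchanged near $q(\frac13)$, and by \eqref{signs} it does not
affect the outer solution. Near $y=0$, the function $U$ and the right-hand side
are even polynomials that are positive at $0$, and $q$ is an odd polynomial with
$q'(0)>0$. Thus $m$ is positive, $m(|\cdot|)$ and $U(|\cdot|)$ are smooth, and
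\eqref{ODE} holds on $(0,\infty)$.
\end{proof}

\section{Linear theory for a class of parabolic operators with self-similar
coefficients}\label{S:linear}

Let $\Omega=B_R\subset\R^3$, $r:=\frac14\min\{R,1\}$ and
$Q_T:=(-T,0)\times\Omega$ with $0<T\le r^4/16$. We fix a radial function
$\chi\in C_c^\infty(B_{2r})$ with $\chi=1$ on $B_r$, and we write
$\rho(t,\x):=(|\x|^4+|t|)^{1/4}$. We consider
\[
 \cL=\partial_t+b\Delta^2+\cB,\qquad
 \cB=\sum_{1\le|\alpha|\le4}|t|^{(|\alpha|-4)/4}
 c_\alpha\big(\x/|t|^{1/4}\big)\partial_\x^\alpha,
\]
under the following assumptions.
\begin{enumerate}[label=$(\mathbf{L\arabic*})$]
\item\label{L1} $b\in C^\infty(\overline\Omega)$ is radial and positive, and
$b=m_0$ on $B_{2r}$.
\item\label{L2} The functions $c_\alpha\in C^\infty(\R^3)$ vanish outside $B_1$.
The operator $\cB$ commutes with rotations, and the principal part of
$m_0\Delta^2+\cB$ is $\Delta^2$ times a positive function.
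\end{enumerate}

For $\gamma\in(1,2)$, we define
\begin{align*}
 \norm g_Y&:=\sup_{\ell>0}\ \ell^{25/8-\gamma}\,
 \norm g_{L^8(Q_T\cap\{\ell<\rho<2\ell\})},\\
 \norm w_X&:=\sum_{k=0}^3\norm{\rho^{k-\gamma}\nabla^kw}_{L^\infty(Q_T)}
 +\norm{\partial_tw}_Y+\norm{\nabla^4w}_Y .
\end{align*}
Let $Y$ and $X$ be the Banach spaces of spatially radial functions with finite
norm, where the elements of $X$ also satisfy
$\partial_\n w=\partial_\n\Delta w=0$ on $\partial\Omega$. Since
$|Q_T\cap\{\ell<\rho<2\ell\}|\le C\ell^3\min\{\ell^4,T\}$, we have
\begin{equation}\label{small}
 \norm{\rho^{\gamma-4}}_Y\le C,\qquad
 \lim_{T\to0}\norm{\rho^{\beta-4}}_Y=0\quad\text{for every }\beta>\gamma .
\end{equation}

We use the standard $L^p$ estimates for parabolic equations \cite{Solonnikov}
with $p=8$. The space $W^{4,1}_8$ of functions with four space derivatives and
one time derivative in $L^8$ embeds into the functions with H\"older continuous
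spatial derivatives up to order three. The \textit{interior estimate} bounds the
$W^{4,1}_8$-norm of a solution on a backward cylinder by its supremum and the
$L^8$-norm of the right-hand side on a larger backward cylinder.

\begin{proposition}\label{P:linear}
Suppose that \ref{L1} and \ref{L2} hold. Then there are $\gamma\in(1,2)$ and
$C>0$ such that for all small $T$, the operator $\cL:X\to Y$ has a linear right
inverse $\mathcal R$ with $\norm{\mathcal R}\le C$.
\end{proposition}

No initial condition is imposed. This freedom is used to remove finitely many
growing modes, as in the Lyapunov--Perron construction of stable manifolds.

\begin{proof}
All constants in this proof are independent of $T$.

\textit{Step~1: Choice of $\gamma$.}
On $[-1,-\frac1{16}]\times\R^3$, the operator
$\cL_\infty:=\partial_t+m_0\Delta^2+\cB$ is uniformly parabolic with smooth
bounded coefficients. By \cite[Chapter~9]{Friedman}, its Cauchy problem is
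uniquely solvable among functions of polynomial growth, and its fundamental
solution satisfies
\begin{equation}\label{kernel}
 |\nabla_\x^k\Gamma(t,\x;s,\y)|\le\frac C{(t-s)^{(3+k)/4}}
 \exp\Big(-c\frac{|\x-\y|^{4/3}}{(t-s)^{1/3}}\Big),\qquad k=0,1.
\end{equation}
Let $\mathcal Z$ be the space of continuous radial functions on $\R^3$ with
finite norm $\sup_\x(1+|\x|)^{-N}|a(\x)|$. We define a bounded operator on
$\mathcal Z$ by
\[
 (\cT a)(\x):=\int_{\R^3}\Gamma\big(-\tfrac1{16},\tfrac\x2;-1,\y\big)a(\y)\dd\y .
\]
By \eqref{kernel} and dominated convergence,
\[
 \limsup_{|\x|\to\infty}\ \sup_{\norm a_{\mathcal Z}\le1}\
 (1+|\x|)^{-N}|\cT a(\x)|\le C_02^{-N},
\]
where $C_0$ does not depend on $N$. We fix $N$ with $C_02^{-N}<\frac18$. The
product of $\cT$ with a compactly supported cutoff function is compact, by
\eqref{kernel} and the Arzel\`a--Ascoli theorem. Hence $\cT$ is the sum of a
compact operator and an operator of norm at most $\frac18$. Its spectrum in
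$\{|\zeta|\ge\frac14\}$ is therefore finite.

We choose $\gamma\in(1,2)$ such that the circle $|\zeta|=2^{-\gamma}$ does not
meet the spectrum. Let $\Pi$ be the Riesz projection for the part of the spectrum
outside this circle. It maps real functions to real functions, and $\cT$ is
invertible on its range.

\textit{Step~2: A solution in $\R^3$ that vanishes at the origin.}
Let $\norm g_Y\le1$. Let $g_1$ equal $g$ on $(-T,0)\times B_r$ and zero
elsewhere. For $a_0\in\mathcal Z$, let $w$ solve $\cL_\infty w=g_1$ in
$(-1,0)\times\R^3$ with $w(-1)=a_0$. By scale invariance,
$w(16^{-n}t,2^{-n}\x)$ solves the same equation with right-hand side
$g^{(n)}=16^{-n}g_1(16^{-n}t,2^{-n}\x)$. Summing over dyadic values of $\ell$, we
find
\[
 \norm{g^{(n)}}_{L^8((-1,-1/16)\times\R^3)}\le C2^{-\gamma n}.
\]
Thus the functions $a_n(\x):=w(-16^{-n},2^{-n}\x)$ satisfy $a_{n+1}=\cT a_n+e_n$,
where the Duhamel terms $e_n$ depend linearly on $g$. By \eqref{kernel} and
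H\"older's inequality, $\norm{e_n}_{\mathcal Z}\le C2^{-\gamma n}$. We choose
$a_0:=-\sum_{j\ge0}\cT^{-1-j}\Pi e_j$. Then
\[
 a_n=\sum_{j<n}\cT^{n-1-j}(\mathrm{Id}-\Pi)e_j-\sum_{j\ge n}\cT^{n-1-j}\Pi e_j .
\]
By the choice of $\gamma$, the series converge and
$\norm{a_n}_{\mathcal Z}\le C2^{-\gamma n}$. Using \eqref{kernel} between the
times $-16^{-n}$, we obtain
\begin{equation}\label{rough}
 |w(t,\x)|\le C|t|^{\gamma/4}\big(1+|\x|/|t|^{1/4}\big)^N .
\end{equation}

\textit{Step~3: Improving the weight.}
The coefficients of $\cB$ are supported in $\{|\x|\le|t|^{1/4}\}$. Near this set,
\eqref{rough} says that $|w|\le C\rho^\gamma$. The rescaled interior estimate for
$\cL_\infty$ therefore shows that
$\tilde g:=(g_1-\cB w)\mathbf 1_{\{t>-1/2\}}$ satisfies
\begin{equation}\label{gtilde}
 \norm{\tilde g}_{L^8(\{\ell<\rho<2\ell\})}\le C\ell^{\gamma-25/8}
 \qquad\text{for all }\ell>0 .
\end{equation}
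Moreover, $\tilde g$ vanishes for $\rho\ge2$. Let $K$ be the fundamental solution
of $\partial_t+m_0\Delta^2$. For $t>-\frac12$,
\[
 w(t)=K(t+\tfrac12)*w(-\tfrac12)+\sum_{j\ge0}w_j(t),
\]
where $w_j$ is the space-time convolution of $K$ with
$\tilde g\mathbf 1_{\{2^{-j}\le\rho<2^{1-j}\}}$. By scaling,
$\norm K_{L^{8/7}((0,\ell^4)\times\R^3)}=C\ell^{25/8}$. Hence
$|w_j|\le C2^{-\gamma j}$ for $t\le0$. In $\{\rho<2^{-j}\}$, the function $w_j$
solves the homogeneous equation, and $\nabla w_j(0,\zero)=\zero$ by radial
symmetry. Interior derivative estimates and Taylor's formula give
\[
 |w_j-w_j(0,\zero)|\le C2^{-\gamma j}\min\{1,(2^j\rho)^2\}.
\]
Since $0<\gamma<2$, the sum of these bounds is at most $C\rho^\gamma$. The term
$K(t+\frac12)*w(-\frac12)$ is smooth and radial. On $(-\frac14,0)\times B_1$, it
thus differs from its value at $(0,\zero)$ by at most $C\rho^2$. As
$w(t,\zero)\to0$ by \eqref{rough}, we conclude that $|w|\le C\rho^\gamma$ on this
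set. The rescaled interior estimate for $\partial_tw+m_0\Delta^2w=\tilde g$ and
\eqref{gtilde} now give $\norm{\chi w}_X\le C$.

\textit{Step~4: The boundary conditions.}
The function $g_2:=g-\cL(\chi w)$ on $Q_T$ vanishes for $|\x|<r$, and
$\norm{g_2}_{L^8(Q_T)}\le C$. We extend it by zero for $t<-T$ and solve
\[
 \partial_tz+b\Delta^2z=g_2\ \text{ in }(-1,0)\times\Omega,\qquad
 \partial_\n z=\partial_\n\Delta z=0\ \text{ on }\partial\Omega,\qquad z(-1)=0 .
\]
These boundary conditions satisfy the complementing condition, so
$\norm z_{W^{4,1}_8}\le C$ by \cite{Solonnikov}. The function $z$ is radial and
solves the homogeneous equation for $|\x|<r$. Hence $\tilde z:=z-z(0,\zero)$
satisfies $|\partial_t\tilde z|\le C$ and $|\nabla^k\tilde z|\le C\rho^{2-k}$,
$0\le k\le4$, on $(-T,0)\times B_{3r/4}$. Consequently,
$\norm{\tilde z}_X\le C$ and $|\cB\tilde z|\le C\rho^{-2}$.

The linear map $\mathcal R_0g:=\chi w+\tilde z$ is therefore bounded from $Y$ to
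$X$ uniformly in $T$, and $\cL\mathcal R_0g-g=\cB\tilde z$. By \eqref{small},
$\norm{\cL\mathcal R_0-\mathrm{Id}}\le\frac12$ for small $T$. The operator
$\mathcal R:=\mathcal R_0(\cL\mathcal R_0)^{-1}$ has the required properties.
\end{proof}

\section{Contact with a pure phase in finite time}\label{S:contact}

\begin{proof}[Proof of Theorem~\ref{T:contact}]
Let $m$, $U$ and $u_s$ be given by Proposition~\ref{P:profile}, and let
$M(\p):=m(|\p|)$. We keep the notation of Section~\ref{S:linear}. In terms of
$u=1+\varphi$, we have to solve $\cN(u)=\cG(u)$ with
$\partial_\n u=\partial_\n\Delta u=0$ on $\partial\Omega$, where
\[
 \cN(u):=\partial_tu+\nabla\cdot\big(M(\nabla u)\nabla\Delta u\big),\qquad
 \cG(u):=\nabla\cdot\big(M(\nabla u)F''(u-1)\nabla u\big).
\]

\textit{Step~1: An approximate solution.}
Let $\bar u$ be a radial function that is smooth outside the origin and
nondecreasing in $|\x|$, equals $|\x|$ on $B_{2r}$, and equals $3r$ near
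$\partial\Omega$. We set
\[
 u_0:=\bar u+\chi\,(u_s-|\x|).
\]
Then $u_0=u_s$ on $B_r$. On $\{|\x|\ge r\}$, the difference $u_0-\bar u$ tends to
zero with all derivatives as $t\to0$. For small $T$, we thus have on $Q_T$
\begin{equation}\label{u0}
 c\rho\le u_0\le\tfrac45,\qquad|\nabla^ku_0|\le C\rho^{1-k}\quad(0\le k\le4),\qquad
 |\cN(u_0)|\le C .
\end{equation}
We define $b:=M(\nabla\bar u)$, with $b(\zero):=m_0$, and
\[
 \cB w:=\nabla\cdot\Big(\big(M(\nabla u_s)-m_0\big)\nabla\Delta w
 +\big(M'(\nabla u_s)\cdot\nabla w\big)\nabla\Delta u_s\Big).
\]
By Proposition~\ref{P:profile}, the assumptions \ref{L1} and \ref{L2} hold. Let
$\gamma$ and $\mathcal R$ be given by Proposition~\ref{P:linear}.

For small $T$, the linearization $\cN'(u_0)$ coincides with $\cL$ on $B_{2r}$,
because $M$ is constant near the unit sphere. Outside $B_{2r}$, we have
$u_0=\bar u$, and $\cN'(u_0)-\cL$ is a spatial operator of order at most three
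with bounded coefficients. Hence \eqref{small} gives
\begin{equation}\label{err}
 \norm{\cN(u_0)}_Y+\norm{\cN'(u_0)-\cL}_{X\to Y}\longrightarrow0
 \qquad\text{as }T\to0 .
\end{equation}

\textit{Step~2: The fixed point argument.}
Let $\norm w_X\le\kappa\le1$ and $u=u_0+w$. Since $\gamma>1$, we have
$|\nabla^kw|\le C\kappa\rho^{1-k}$ for $k\le3$. If $\kappa$ is small,
independently of $T$, then $\frac c2\rho\le u\le1$. We write
\[
 \cN(u)=\partial_tu+M(\nabla u)\Delta^2u+M'(\nabla u)\cdot\nabla^2u\,\nabla\Delta u .
\]
The fourth derivatives enter linearly, and all derivatives of $M$ are bounded.
Together with \eqref{u0}, this yields for $z\in X$
\[
 \big|\big(\cN'(u)-\cN'(u_0)\big)z\big|
 \le C\kappa|\nabla^4z|+C\norm z_X\big(|\nabla^4w|+\kappa\rho^{\gamma-4}\big).
\]
Thus $\norm{\cN'(u)-\cN'(u_0)}_{X\to Y}\le C\kappa$. Furthermore,
$|F^{(k)}(u-1)|\le C\rho^{1-k}$ for $k=2,3,4$, which gives
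\[
 |\cG(u)|\le C\rho^{-2},\qquad|\cG'(u)z|\le C\rho^{\gamma-3}\norm z_X .
\]
By \eqref{small}, the norms $\norm{\cG(u)}_Y$ and $\norm{\cG'(u)}_{X\to Y}$ tend
to zero as $T\to0$, uniformly in $w$. In view of \eqref{err}, the map
\[
 \Phi(w):=\mathcal R\big[\cL w-\cN(u_0+w)+\cG(u_0+w)\big]
\]
has Lipschitz constant at most $C\kappa+o(1)$ on $\{\norm w_X\le\kappa\}$, and
$\norm{\Phi(0)}_X=o(1)$ as $T\to0$. Choosing first $\kappa$ and then $T$ small,
we obtain a fixed point $w$ in this ball. Applying $\cL$ to $w=\Phi(w)$ shows
that $u=u_0+w$ solves $\cN(u)=\cG(u)$. The boundary conditions hold because
$w\in X$ and $u_0$ is constant near $\partial\Omega$.

\textit{Step~3: Properties of the solution.}
Away from $t=0$, the function $u$ belongs to $W^{4,1}_8$ and takes values in a
compact subset of $(0,2)$. It thus solves
$\partial_tu+M(\nabla u)\Delta^2u=f$ with a H\"older continuous coefficient and a
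H\"older continuous $f$. Repeated use of the Schauder estimates \cite{Solonnikov}
gives $u\in C^\infty((-T,0)\times\overline\Omega)$.

The gradient $\nabla u$ is bounded, and $\partial_tu\in L^8$ away from
$(0,\zero)$. Hence $u(t)$ converges uniformly as $t\to0$. Since
$|w|\le\rho^\gamma$, the limit is $\bar u+O(|\x|^\gamma)$. For
$\mu=-\Delta u+F'(u-1)$ and $\ell=|t|^{1/4}$, we have
\[
 \ell^2\,\nabla\mu(t,\ell\y)=-\nabla_\y\big[P(|\y|)\big]+O(\ell^{\gamma-1})
 \qquad\text{uniformly for }|\y|\le1 .
\]
As $P$ is not constant on $[0,1]$, it follows that
$\norm{\nabla\mu(t)}_2^2\ge c/\ell$ for small $\ell$.

We now set $T_*:=T/2$, $\varphi(t):=u(t-T_*)-1$ for $t\in[0,T_*]$, and
$\varphi_0:=\varphi(0)$, and we shift $\mu$ in the same way. Then (a)--(c) hold.
The bounds $|\mu|+|F'(u-1)|\le C\rho^{-1}$ and $|\nabla\mu|\le C\rho^{-2}$ give
the integrability required in Definition~\ref{D:weak} on $[0,T_*]$. The energy
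identity holds for $t<T_*$, where the solution is classical, and the energy
inequality at $T_*$ follows by lower semicontinuity. Finally, $\varphi(T_*)$
satisfies \ref{A4}. By \cite[Theorem~2.5]{GKW}, the pair $(\varphi,\mu)$ can
therefore be continued to a weak solution on $[0,\infty)$.
\end{proof}

\end{document}
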